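\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Smale flows without unknotted closed orbits]{Nonsingular Smale flows on $S^3$ without unknotted closed orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of M. Wada, every nonsingular Morse--Smale flow on $S^3$ has unknotted closed orbits. We show that nonsingular Smale flows force no knot at all. More precisely, for every $b$, every homotopy class of nonsingular vector fields on $S^3$ contains a nonsingular Smale flow all of whose closed orbits have bridge number at least $b$. The same bound holds for all $C^0$-nearby vector fields.
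\end{abstract}
\maketitle

\section{Introduction}\label{s1}

Closed orbits of structurally stable flows on $S^3$ have been studied as knots since the work of J. Morgan \cite{Mo}, J. Franks \cite{F1}, and J. Birman and R. Williams \cite{BW}. A natural class for this study is that of nonsingular Smale flows (\emph{NS flows}), the structurally stable flows with one-dimensional chain recurrent set and no singularities. J. Franks \cite{F2} determined their Lyapunov graphs on $S^3$, and B. Yu \cite{Yu} did so on $S^1\times S^2$. These theorems say which basic sets can occur together. They do not say how the basic sets are embedded. Since an NS flow always has closed orbits, one of the first questions about the embedding is: \emph{which knots must occur?}

If there are only finitely many closed orbits, the answer is known. It follows from M. Wada's classification \cite{Wa} that at least two of them are unknotted. An unknotted orbit is also present in each of the Lorenz--Smale flows classified by M. Sullivan \cite{Su}. Unknots are forced in other classes of flows on $S^3$ as well: for Reeb flows by H. Hofer, K. Wysocki and E. Zehnder \cite{HWZ}, and for nonsingular analytic steady Euler flows by J. Etnyre and R. Ghrist \cite{EG}. For chaotic flows, the known results assert that many knots occur. There are infinitely many knot types by \cite{FW}, and R. Ghrist \cite{Gh} showed that all of them can occur at once. K. Kuperberg's flows \cite{Ku} have no closed orbits, but they are not structurally stable. To our knowledge it was not known whether every NS flow on $S^3$ has an unknotted closed orbit.

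In this paper we show that the answer is negative, and that no finite list of knots can replace the unknot. Our main results, Theorem \ref{t:open} and Theorem \ref{t:smale}, say the following.

\medskip
\noindent\emph{For every $b$, every homotopy class of nonsingular vector fields on $S^3$ contains an NS flow, and a $C^0$-neighborhood of it, in which every closed orbit has bridge number at least $b$.}
\medskip

By Wada's theorem, such a flow has infinitely many closed orbits when $b\ge2$, and all of them must be controlled at once. We construct the flow on the exterior $N$ of two parallel torus knots, and only afterwards choose the embedding of $N$ in $S^3$. There are three ingredients.
\begin{itemize}
\item We cancel the two singularities of a gradient-like flow on $N$ as in \cite{Mi}. We then insert a plug along a curve $\gamma$, which forces each recurrent passage to wind around $\gamma$. Like F. W. Wilson's plug \cite{Wi1}, it contains oppositely oriented closed orbits, but here they lie side by side.
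\item For a Heegaard diagram coming from one of J. Berge's simple knots \cite{Be}, all the resulting closed orbits cross a fixed annulus $R\subset N$ essentially, and they drift only a bounded distance along it.
\item We prove that twisting along $R$ increases the bridge numbers of all such knots \emph{uniformly}.
\end{itemize}
Twisting along annuli was used by J. Osoinach \cite{Os}. K. Baker, C. Gordon and J. Luecke \cite{BGL} proved that it usually makes the bridge number of a fixed knot tend to infinity. Their estimate involves the Euler characteristic of a surface in the complement of that knot, so it gives no bound for infinitely many orbits simultaneously. We use their thin position lemma, and replace their count by an argument in the universal cover.

The plan is the following. Section \ref{s2} collects definitions and the results that we quote. In Section \ref{s3} we construct $N$ and describe a class of knots in it. In Section \ref{s4} we bound their bridge numbers. In Section \ref{s5} we construct the vector field on $N$. Section \ref{s6} contains the main theorems, and Section \ref{s7} two questions.

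\section{Nonsingular Smale flows and bridge number}\label{s2}

A smooth flow on a closed manifold is a \emph{Smale flow} if its chain recurrent set is hyperbolic and of dimension at most one, and its stable and unstable manifolds meet transversely. An \emph{NS flow} is a Smale flow without singularities. NS flows are structurally stable and form a $C^1$-open set. The following theorem is due to M. de Oliveira \cite{Ol}, building on work of S. Smale, M. Shub and E. C. Zeeman. See also \cite[Theorem 6.1]{BR}.

\begin{theorem}\label{t:dense}
Every smooth vector field on a closed manifold can be $C^0$-approximated by smooth vector fields generating Smale flows.
\end{theorem}

We write $b(K)$ for the bridge number of a knot $K\subset S^3$. It equals $1$ exactly for the unknot. The next theorem is due to H. Schubert \cite{Sc}.

\begin{theorem}\label{t:schubert}
The $(p,q)$ torus knot has bridge number $\min\{p,q\}$. If $K$ has nonzero winding number in a solid torus with core $L$, then $b(K)\ge b(L)$.
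\end{theorem}

For basic $3$-manifold topology we refer to \cite{Ja}. We need the annulus theorem in the following form \cite[Chapter VIII]{Ja}.

\begin{theorem}\label{t:annulus}
Let $M$ be a compact orientable irreducible $3$-manifold with incompressible boundary, and let $T$ be a union of components of $\partial M$. Call a map $(S^1\times I,S^1\times\partial I)\to(M,T)$ \emph{essential} if it is $\pi_1$-injective and not homotopic into $T$ as a map of pairs. If there is an essential map, then there is an essential embedding.
\end{theorem}

The next theorem is the case $S^3$ of the first lemma in \cite[Section 2.5]{BGL}, whose proof uses D. Gabai's thin position. Of the three alternatives in that lemma, the third makes $L_1$ and $L_2$ unknotted, and each of the other two gives our statement.

\begin{theorem}\label{t:thin}
Let $K\cup L_1\cup L_2\subset S^3$ be a link with $L_1$ and $L_2$ knotted, and let $T_i$ be the boundary torus of its exterior around $L_i$. Let $Q$ be an orientable surface properly embedded in the exterior. Suppose that $\partial Q$ is nonempty and nonmeridional on each $T_i$, and consists of meridians on the torus around $K$. Then, after an isotopy, there are a sphere $\widehat P$ transverse to the link and an index $i\in\{1,2\}$ with the following properties. Here $P$ is the part of $\widehat P$ in the exterior.
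\begin{enumerate}
\item $P$ is transverse to $Q$, and $\partial P$ meets $\partial Q$ minimally.
\item $|\widehat P\cap K|\le 2b(K)$, $\widehat P\cap L_i\ne\emptyset$, and $|\widehat P\cap L_i|\ge|\widehat P\cap L_{3-i}|$.
\item No arc of $P\cap Q$ with ends on $T_i$ is boundary parallel in $Q$.
\end{enumerate}
\end{theorem}

Finally, we will use the following fact repeatedly.

\begin{lemma}\label{l:semi}
Let $X$ be a Lipschitz vector field, $W$ a compact set, and $\Lambda$ the union of the complete orbits of $X$ contained in $W$. A given neighborhood of $\Lambda$ contains every closed orbit in $W$ of every vector field sufficiently $C^0$-close to $X$.
\end{lemma}

\begin{proof}
Suppose that $X_k\to X$ uniformly, that $a_k$ lies on a closed orbit of $X_k$ in $W$, and that $a_k\to a$. The orbits of the $a_k$ converge to the orbit of $a$ on bounded time intervals. Hence $a\in\Lambda$.
\end{proof}

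\section{The manifold $N$ and flat knots}\label{s3}

Fix $q\ge3$, and put $p=q+1$ and $d=pq-1$. Define $g(i,j)=i+(q-1)j$ and
$$\Gamma=\{(i,j)\in\Z^2: g(i,j)\equiv0 \bmod d\},\qquad \TT=\R^2/\Gamma .$$
Since $q-1$ is prime to $d$, the lines $\R\times\Z$ project to a single simple closed curve $\alpha$, and the lines $\Z\times\R$ to a single simple closed curve $\beta$. They meet in $d$ points, so $(\TT,\alpha,\beta)$ is a Heegaard diagram of a lens space $M_0$ with $|H_1(M_0)|=d$. Put
$$x=(0,0),\qquad z=(-\tfrac12,-\tfrac12),\qquad w=(\tfrac12,\tfrac12).$$

Remove small open disks around $z$ and $w$ from $\TT$, and call the result $\Sigma_0$. Join its two boundary circles by an annulus $A$ to obtain an orientable surface $\Sigma$ of genus two. Let $\ell$ be the core of $A$. Let $\delta$ be the part in $\Sigma_0$ of the segment from $z$ to $w$, and close it up through $A$ to an oriented simple closed curve $\gamma$. Then $\gamma$ meets $\alpha\cup\beta$ only at $x$, where it crosses both curves.

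Let $N$ be obtained from $\Sigma\times[-1,1]$ by attaching $2$-handles along $\alpha\times\{1\}$ and $\beta\times\{-1\}$. Its boundary consists of a torus $T_1$ on the side of $\alpha$ and a torus $T_2$ on the side of $\beta$. Let $E\subset N$ be the union of $\Sigma_0\times[-1,1]$ and the two handles. The annulus $R=\ell\times[-1,1]$ joins $T_1$ to $T_2$, and $N$ cut along $R$ deformation retracts to $E$. We also write $\ell$ for a parallel curve on $\partial E$.

For each $y\in\alpha\cap\beta$ other than $x$, fix a loop $c_y$ that runs from $x$ to $y$ along $\alpha$ and returns along $\beta$.

\begin{lemma}\label{l:E}
\begin{enumerate}
\item $E$ is the union of two solid tori $U_\alpha$, $U_\beta$ along an annulus $B$, which winds $p$ times around $U_\alpha$ and $q$ times around $U_\beta$. The arc $\delta$ is a spanning arc of $B$.
\item $E$ is the exterior of the $(p,q)$ torus knot. A component $\nu$ of $\partial B$ meets $\ell$ once, and for suitable orientations the meridian of the knot is $\nu+\ell$.
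\item In $\pi_1(E,x)$ we have $c_y=uu'$ with $u\in\pi_1(U_\alpha)$ and $u'\in\pi_1(U_\beta)-\pi_1(B)$. Moreover $c_y$ is not conjugate to a power of $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\kappa\subset\TT$ be the image of the path that runs horizontally from $z$ to $z+(q,0)$ and then vertically to $z+(q,p)$. Its corner is $w$, because $g(q,0)=g(1,1)$. Along the path $g$ increases strictly, by $g(q,p)=d$ in total. So $\kappa$ is a simple closed curve. Its horizontal part misses $\alpha$ and crosses $\beta$ coherently $q$ times. Its vertical part misses $\beta$ and crosses $\alpha$ coherently $p$ times. Push the horizontal part to the side of $\alpha$ and the vertical part to the side of $\beta$. By construction, $E$ is the exterior of the resulting knot in $M_0$, and $\ell$ is its meridian.

Now move the knot back into $\TT$. Then $\TT$ cuts $E$ into two solid tori along an annulus $B$, as in (1). The component of $\beta-\kappa$ containing $x$ is the segment from $(0,-\frac12)$ to $(0,\frac12)$. It spans $B$, and sliding its ends along $\kappa$ turns it into $\delta$. This proves (1).

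By (1), $E$ is Seifert fibered over a disk, with exceptional fibers of orders $p,q$ and regular fiber $\nu$. The curve $\nu$ is a longitude of $\kappa$, so it meets $\ell$ once. In $H_1(E)=\Z$ we may take $\nu=pq$ and $\ell=-d$, so that $\nu+\ell=1$. Filling along $\nu+\ell$ gives a Seifert homology sphere with two exceptional fibers, that is, $S^3$. The core of the filling is a regular fiber. This proves (2).

The arc of $c_y$ along $\alpha$ passes $\kappa$ on the side of $\alpha$, so it lies in $U_\alpha$. Likewise the other arc lies in $U_\beta$. Closing both arcs by a path in $B$ gives $u$ and $u'$. In the universal cover of $U_\beta$, the annulus $B$ lifts to $q$ bands, and a lift of $\beta$ crosses each band once. So $u'\in\pi_1(B)$ only if $x$ and $y$ lie on the same component of $\beta-\kappa$. But the component containing $x$ contains no other point of $\alpha$.

Finally, write $y=(k,0)$ with $0<k<d$. The class of $c_y$ in $H_1(M_0)=\Gamma/d\Z^2$ has first coordinate $k$. It is therefore nonzero, whereas $\ell$ is zero in $H_1(M_0)$.
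\end{proof}

Let $Z$ be the union of $A\times[-1,1]$ and a collar of $\partial E$. From now on we remove this collar from $E$, so that $N=E\cup_T Z$ for a torus $T$. The piece $Z$ is the product of a pair of pants and a circle. Its fiber is $\ell$, and $R$ is a vertical annulus in it. The fibers of $E$ and $Z$ differ, so this is the JSJ decomposition of $N$. In particular $N$ is irreducible and has incompressible boundary.

Choose two disjoint parallel sections of $Z$ whose boundary curves on $T$ are the two components of $\partial B$. Their union with $B$ is a four-holed sphere $F\subset N$. The sections cut $Z$ into two products, and we call $Z_\beta$ the one adjacent to $U_\beta$. The arc $\gamma\cap Z$ joins the two components of $\partial B$ and crosses $R$ once. By applying Dehn twists along $R$ to the sections, we arrange that
\begin{equation}\label{e:sec}
\gamma\cap Z\text{ is homotopic into }Z_\beta\text{ relative to its ends.}
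\end{equation}

Let $\wt N$ be the universal cover, with a metric lifted from $N$. It is a tree of \emph{$E$-blocks} and \emph{$Z$-blocks}, glued along \emph{walls}, the lifts of $T$. We call the lifts of $B$ \emph{strips} and the lifts of $F$ \emph{sheets}. A strip has its two edges on different walls, and a lifted section meets each wall of its block in one line. Hence a sheet meets each block in a connected set, is simply connected, and separates $\wt N$.

Given a $Z$-block $\wt Z$, number the sheets meeting it in order as $F_j$, $j\in\Z$. We do this so that the lifts of $Z_\beta$ lie between $F_{2k}$ and $F_{2k+1}$, and so that the lifts of $\gamma\cap Z$ end on even sheets. By \eqref{e:sec}, each lift of $\gamma\cap Z$ in $\wt Z$ runs from some $F_{2k+1}$ to $F_{2k}$. The \emph{star} of $\wt Z$ is the union of $\wt Z$ and the adjacent $E$-blocks.

\begin{lemma}\label{l:star}
Each component of the complement of the star of $\wt Z$ meets at most one of the sheets $F_j$.
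\end{lemma}

\begin{proof}
The component lies behind one wall of an adjacent $E$-block. A sheet $F_j$ meeting it contains a strip that joins this wall to the wall shared with $\wt Z$. The $E$-block is the product of $\R$ and a simply connected surface, which the strips cut into polygons with $2p$ or $2q$ sides. None of these is a quadrilateral, so two strips cannot join the same pair of walls.
\end{proof}

\begin{definition}
A knot $K$ in the interior of $N$ is \emph{$C$-flat} if:
\begin{enumerate}
\item $K$ is transverse to $F$ and is not freely homotopic into $E$;
\item for each $Z$-block, each lift of $K$ meets at most $C$ of the sheets $F_j$.
\end{enumerate}
\end{definition}

\begin{definition}
An \emph{admissible loop} is a loop of the form $\gamma^k$ with $k\ne0$, or
$$c_{y_1}\gamma^{k_1}c_{y_2}\gamma^{k_2}\cdots c_{y_m}\gamma^{k_m}\qquad\text{with all }k_i\ne0 .$$
A knot \emph{$D$-follows} such a loop if it is freely homotopic to it, and each of its lifts lies within distance $D$ of the corresponding lift of the loop.
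\end{definition}

The exponents $k_i$ may have both signs.

\begin{proposition}\label{p:flat}
For every $D$ there is $C$ such that every knot that $D$-follows an admissible loop is $C$-flat after a small isotopy.
\end{proposition}

\begin{proof}
A lift of an admissible loop is a sequence of \emph{steps} $\gamma^{\epsilon_i}$, with $i\in\Z$ and $\epsilon_i=\pm1$. Between consecutive steps there is at most one letter $c_y$, and there is one whenever $\epsilon_{i+1}\neq\epsilon_i$. Each step crosses one lift of $R$, and the letters cross none.

Suppose that two consecutive steps cross the same lift of $R$. Then they have opposite signs, and the letter between them is conjugate in $\pi_1(E)$ to a power of $\ell$. This contradicts Lemma \ref{l:E}(3). So the lifted loop defines a bi-infinite geodesic in the tree dual to the lifts of $R$, whose vertices are the $E$-blocks. In particular the loop is not homotopic into $E$.

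Fix a $Z$-block $\wt Z$. The adjacent $E$-blocks span a subtree, whose edges are the lifts of $R$ in $\wt Z$. Hence the indices of the steps passing through $\wt Z$ form an interval $I$, possibly empty. For $i\in I$, the $i$th step joins $F_{2a_i}$ and $F_{2a_i+1}$ for some integer $a_i$. It ends on the even sheet if $\epsilon_i=1$, and on the odd sheet if $\epsilon_i=-1$. We claim that
\begin{equation}\label{e:cob}
a_{i+1}-a_i=\tfrac12(\epsilon_{i+1}-\epsilon_i)\qquad\text{if } i,i+1\in I.
\end{equation}

Let step $i$ end on $F_j$ and step $i+1$ start on $F_{j'}$. These two points lie in one $E$-block, on strips that have an edge on the wall shared with $\wt Z$. There is a letter $c_y$ between the steps, since otherwise one strip would have both edges on this wall. Consider the tree dual to the strips of the block. The strips with an edge on the wall form a line in it. On this line a lift of $U_\beta$ lies between the strips numbered $2k$ and $2k+1$, and a lift of $U_\alpha$ between those numbered $2k-1$ and $2k$.

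By Lemma \ref{l:E}(3), the geodesic from strip $j$ to strip $j'$ crosses either one lift of $U_\beta$, or one lift of $U_\alpha$ followed by one of $U_\beta$. This leaves three possibilities:
\begin{itemize}
\item $\{j,j'\}=\{2k,2k+1\}$, and then $\epsilon_{i+1}=\epsilon_i$ and $a_{i+1}=a_i$;
\item $j$ is even and $j'=j-2$, and then $\epsilon_i=1$, $\epsilon_{i+1}=-1$, $a_{i+1}=a_i-1$;
\item $j$ is odd and $j'=j+2$, and then $\epsilon_i=-1$, $\epsilon_{i+1}=1$, $a_{i+1}=a_i+1$.
\end{itemize}
This proves \eqref{e:cob}. So $a_i-\epsilon_i/2$ is constant on $I$.

Since the geodesic meets the subtree in a connected set, the rest of the lifted loop consists of at most two pieces of bounded length and at most two connected pieces outside the star. Lemma \ref{l:star} applies to the latter. Each step or letter has bounded length, and distinct sheets are a definite distance apart. Hence the lifted loop lies between $F_j$ and $F_{j+C_0}$ for some $j$, where $C_0$ depends neither on the loop nor on $\wt Z$. Its $(D+1)$-neighborhood therefore meets a bounded number of the sheets.
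\end{proof}

\section{Bridge numbers of flat knots}\label{s4}

Let $s_i\subset T_i$ be a component of $\partial F$, oriented so that $s_1+s_2+\nu=0$ in $H_1(Z)$. For $n\ge1$, let $M_n$ be obtained from $N$ by filling
$$T_1\text{ along }s_1+n\ell,\qquad T_2\text{ along }s_2-(n+1)\ell .$$
Both slopes meet the fiber once. So $Z$ becomes a solid torus with core $\ell$ and meridian $\nu+\ell$. By Lemma \ref{l:E}(2), $M_n\cong S^3$, and the cores $L_1,L_2$ of the fillings are $(p,q)$ torus knots. A meridian of $L_i$ meets $\partial F$ in at least $2n$ points.

\begin{proposition}\label{p:bridge}
If $K\subset N$ is $C$-flat, then its bridge number in $M_n$ satisfies
$$b(K)\ge\min\Bigl\{q,\ \frac{n}{12C+48}\Bigr\}.$$
\end{proposition}

\begin{proof}
Let $N_K$ be $N$ minus a thin open tubular neighborhood of $K$, and let $F_K=F\cap N_K$. The group $\pi_1(N)$ is torsion free and $K$ is nontrivial in it. So the lifts of $K$ are properly embedded lines, and $N_K$ is irreducible with incompressible boundary.

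\emph{Step 1. We may assume that $F_K$ is incompressible.} The boundary of a compressing disk for $F_K$ bounds a disk in $F$ that meets $K$. The two disks bound a ball in $N$. Pushing the arcs of $K$ in this ball across $F$ removes some points of $K\cap F$ and leaves the others in place. So $K$ remains $C$-flat. After finitely many such isotopies $F_K$ is incompressible, and hence $\pi_1$-injective in $N_K$.

\emph{Step 2. If $(N_K,\partial N)$ contains an essential embedded annulus, then $b(K)\ge q$.} If the annulus is boundary parallel in $N$, the region of parallelism contains $K$. Otherwise the annulus is essential in $N$, and is isotopic to a vertical annulus in $Z$. It is not isotopic to $R$, because $K$ is not homotopic into $E$. So both its boundary curves lie on one torus, and it cuts $N$ into a collar of the other torus and a piece that retracts to $E$. The knot $K$ cannot lie in the second piece.

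In all cases $K$ is isotopic into a collar of some $T_i$. Let $ks_i+k'\ell$ be its class there. A lift of $K$ is invariant under a deck transformation that preserves a $Z$-block and shifts its sheets by $\pm2k'$. Flatness gives $k'=0$, and so $k\ne0$. Thus $K$ has winding number $\pm kn$ or $\pm k(n+1)$ in a tubular neighborhood of $L_i$. By Theorem \ref{t:schubert}, $b(K)\ge q$.

From now on we assume that there is no such annulus, and that $b=b(K)$ satisfies $n/(6b)>2C+8$. We will derive a contradiction.

\emph{Step 3. Find a long rectangle.} Apply Theorem \ref{t:thin} with $Q=F_K$, and put $m=|\widehat P\cap L_i|$. All arcs of $P\cap F_K$ have their ends on $\partial N$, and at least $mn$ of them have an end on $T_i$. None of the arcs is boundary parallel in $P$. Indeed, a lift of a curve of $\partial P\cap\partial N$ crosses the sheets $F_j$ monotonically, whereas a lift of an arc stays in one sheet.

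The planar surface $P$ has at most $2m+2b$ boundary components. Hence the arcs fall into at most $3(2m+2b-2)\le 6mb$ parallelism classes. One class with an end on $T_i$ has more than $2C+8$ arcs. So there is a rectangle $S\subset P$ with two sides on $\partial N$, one of them on $T_i$, which contains $2C+9$ parallel arcs of $P\cap F_K$, including its other two sides.

A circle of $S\cap F_K$ bounds a disk in $F_K$, by Step 1. By surgery on $S$ along innermost such disks, we remove all the circles without changing the arcs. The rectangle $S$ remains embedded in $N_K$.

Lift $S$ to $\wt S\subset\wt N$. The side on $T_i$ lifts to a boundary plane $H$ of $\wt N$, which lies in a $Z$-block $\wt Z$. After shifting the indices, the arcs lift to arcs $e_j\subset F_j$ for $0\le j\le2C+8$. The opposite side lies on a boundary plane $H'$ that meets all these sheets. By Lemma \ref{l:star}, $H'$ also lies in $\wt Z$.

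\emph{Step 4. The case $H'=H$.} Each $e_j$ cuts a disk $\Delta_j$ off the simply connected sheet $F_j$. The disks $\Delta_0$ and $\Delta_{2C+8}$, the rectangle $\wt S$, and a rectangle in $H$ together bound a ball, which contains $\Delta_{C+4}$.

Suppose that a lift of $K$ meets $\Delta_{C+4}$. By flatness it meets neither $F_0$ nor $F_{2C+8}$. It does not meet $\wt S$ or $H$ either. So it stays in the ball, which is impossible for a properly embedded line. Thus $\Delta_{C+4}$ misses all lifts of $K$. The projection of $e_{C+4}$ is then homotopic into $\partial F_K$ within $F_K$, and hence boundary parallel. This contradicts Theorem \ref{t:thin}(3).

\emph{Step 5. The case $H'\ne H$.} Let $\lambda$ be the deck transformation given by the fiber of $\wt Z$, oriented so that $\lambda F_j=F_{j+2}$. It preserves $H$ and $H'$, and $\lambda\wt S$ is disjoint from $\wt S$. For $2\le j\le 2C+8$, the arcs $e_j$ and $\lambda e_{j-2}$ cut a rectangle $\Delta_j$ out of $F_j$. The rectangles $\Delta_2$ and $\Delta_{2C+8}$, together with rectangles in $\wt S$, $\lambda\wt S$, $H$ and $H'$, bound a ball. As in Step 4, $\Delta_{C+4}$ misses all lifts of $K$.

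The union of $\Delta_{C+4}$ and the part of $\wt S$ between $e_{C+2}$ and $e_{C+4}$ is a rectangle with opposite sides $e_{C+2}$ and $\lambda e_{C+2}$. It projects to a map of an annulus into $(N_K,\partial N)$. Its core represents $\ell$, and its spanning arc lifts to an arc joining different boundary planes. So this map is essential. Theorem \ref{t:annulus} gives an essential embedded annulus, contrary to our assumption.
\end{proof}

\section{A vector field on $N$}\label{s5}

\begin{proposition}\label{p:field}
There are a smooth nonsingular vector field $Y$ on $N$, pointing inward on $T_1$ and outward on $T_2$, and a constant $D$, with the following property. Every closed orbit of every vector field sufficiently $C^0$-close to $Y$ $D$-follows an admissible loop.
\end{proposition}

The proof uses a smooth function $f(s,t)$ on $[-1,1]^2$ that is even in $s$, equals $t$ near the boundary, and has exactly four critical points. These are nondegenerate: a local minimum and a local maximum on $\{s=0\}$, and two saddles off this line. One can take $f=t\,(1-2\psi(s^2+t^2))$ for a suitable bump function $\psi$.

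\begin{proof}
\emph{Step 1. Construct a gradient-like field.} The handle structure of $N$ gives a gradient-like field $X_0$, entering through $T_1$ and leaving through $T_2$, with two zeros $\omega^\pm$ and middle level $\Sigma$. The unstable disk of $\omega^+$ meets $\Sigma$ in $\alpha$, and the stable disk of $\omega^-$ meets $\Sigma$ in $\beta$. We attach open collars to $N$ to make the flow complete. Let $W^u$ and $W^s$ be the unions of the orbits through $\alpha$ and through $\beta$. Apart from $\omega^\pm$, the orbits that miss $\Sigma$ are four separatrices, and none of them is contained in $N$.

Since $\alpha$ and $\beta$ are transverse at $x$, we can choose $X_0$ in the normal form of \cite[Section 5]{Mi} along the orbit of $x$. Thus the closure of this orbit lies in a chart in which $\omega^\pm=(0,0,\pm1)$ and
\begin{equation}\label{e:nf}
X_0=\xi\,\partial_\xi-\eta\,\partial_\eta-\tfrac12(1-h^2)\,\partial_h .
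\end{equation}
After small isotopies, $\Sigma$ is the plane $h=0$ near $x$, and $\alpha$, $\beta$, $\gamma$ are the lines $\eta=0$, $\xi=0$, $\xi=\eta$ in it.

\emph{Step 2. Reverse the orbit of $x$.} Put $r=(\xi^2+\eta^2)^{1/2}$. For a small $\rho>0$, consider the spindle
$$J=\{|h|<1,\ r\le\rho(1-h^2)\}.$$
At time $\tau$ along an orbit starting from $h=0$, we have $1-h^2\le4e^{-|\tau|}$. So each point of $J$ is joined to $\{h=0\}$ by an orbit segment on which $r\le4\rho$. Hence $J$ lies in the union $\Omega$ of the orbits through the disk $\{h=0,\ r<5\rho\}$. We transport the coordinates from this disk along the flow, so that \eqref{e:nf} holds on all of $\Omega$. On $J$ they are the original coordinates.

Let $\chi$ be a smooth function of $r/(\rho(1-h^2))$, equal to $1$ on $[0,\frac12]$ and to $0$ on $[\frac34,\infty)$. Define
$$X_1=X_0+\chi\,(1-h^2)\,\partial_h\ \text{ on }J,\qquad X_1=X_0\ \text{ elsewhere}.$$
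This field is Lipschitz, and it is smooth and nonzero except at $\omega^\pm$. It leaves $\Omega$, $W^u$ and $W^s$ invariant, and it has the following two properties.
\begin{enumerate}
\item[(a)] An orbit of $X_1$ in the $X_0$-saturation of $\Sigma$ leaves $N$ in forward time unless it lies in $W^s$, and in backward time unless it lies in $W^u$.
\item[(b)] The set $J^+=\{\xi=0,\ r\le\frac\rho2(1-h^2)\}$ is forward invariant, and its nonconstant orbits tend to $\omega^+$. The set $J^-=\{\eta=0,\ r\le\frac\rho2(1-h^2)\}$ is backward invariant, and its nonconstant orbits tend backward to $\omega^-$.
\end{enumerate}
For (a), note that $|\xi|$ grows exponentially on $\Omega-W^s$. So an orbit there eventually stays outside $J$ and agrees with an orbit of $X_0$. The backward statement is symmetric. For (b), we have $\dot h=\frac12(1-h^2)$ on $J^\pm$. So the logarithmic derivatives of $|\eta|/(1-h^2)$ and $|\xi|/(1-h^2)$ are $h-1<0$ and $h+1>0$.

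\emph{Step 3. Construct a transverse annulus.} The field $X_1$ is nowhere tangent to $\gamma$. So $\gamma$ is the core of an annulus $G$ that is transverse to $X_1$ and agrees with $\Sigma$ near $x$. Since $\gamma$ meets $W^u\cup W^s$ only at $x$, we can take $G$ so thin that
$$u=G\cap W^u\subset J^-\qquad\text{and}\qquad v=G\cap W^s\subset J^+$$
are two spanning arcs crossing once, at $x$. We claim that, if $G$ is thin enough, no orbit of $X_1$ meets $G$ twice.

First, no orbit meets $\gamma$ twice. This is clear outside $\Omega$. In $\Omega$ the function $\xi^2-\eta^2$ vanishes on $\gamma$ and increases strictly off the $h$-axis, while $h$ increases on the axis.

If the claim fails, there are orbit segments with both ends on $G$, whose ends converge to points $a,a'\in\gamma$. Their durations are bounded below, by transversality. If $a\ne x$ or $a'\ne x$, they are also bounded above, by (a), and in the limit some orbit meets $\gamma$ twice. So $a=a'=x$. Since $|\xi|$ is nondecreasing and $|\eta|$ is nonincreasing, $r$ tends to $0$ uniformly on the segments. But for small $r$ the plane $h=0$ is crossed only upward, and both ends of each segment lie on it. This contradiction proves the claim.

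\emph{Step 4. Insert a plug.} Choose coordinates $(\theta,s)\in\R/\Z\times[-1,1]$ on $G$ such that the $\theta$-circle is homotopic to $\gamma$ and
$$u=\{\theta=0\},\qquad v=\{\theta=-s/4\}.$$
Let $V=G\times[-1,1]$ be a short flow box, with $X_1=c\,\partial_t$ for a constant $c>0$. Let $\Delta_1,\Delta_2$ be small disks around the minimum and the maximum of $f$, bounded by level curves. Choose a smooth function $\varphi(s,t)$ that vanishes near the boundary of the square, is nonzero at the critical points of $f$, and satisfies $s\varphi\ge0$ outside $\Delta_1\cup\Delta_2$. Define
\begin{equation}\label{e:plug}
X_2=c\,(\nabla f+\varphi\,\partial_\theta)\ \text{ on }V,\qquad X_2=X_1\ \text{ elsewhere}.
\end{equation}

Let $N'$ be $N$ minus the interiors of the solid tori $S^1\times\Delta_1$ and $S^1\times\Delta_2$. Then $X_2$ is transverse to $\partial N'$. Let $\Lambda$ be the union of the complete orbits of $X_2$ in $N'$. It is compact.

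By (a), an orbit of $\Lambda$ that misses $V$ is either $\omega^\pm$ or the orbit through a point $y\in\alpha\cap\beta-\{x\}$. By (a) and Step 3, an orbit of $\Lambda$ can enter $V$ only through $u\times\{-1\}$ and leave it only through $v\times\{1\}$. In particular $\Lambda$ misses the faces $s=\pm1$. By (b), the forward orbits of $v\times\{1\}$ sweep out a triangle $\Theta^+$ with apex $\omega^+$, and the backward orbits of $u\times\{-1\}$ sweep out a disjoint triangle $\Theta^-$ with apex $\omega^-$. So $\Lambda\subset V\cup\Theta$, where $\Theta$ consists of these two triangles and the orbits through the points $y$, which run from $\omega^+$ to $\omega^-$.

The line $s=0$ is invariant under $\nabla f$, and every orbit in it meets the interior of $\Delta_1$ or $\Delta_2$. Hence there is $s_0>0$ with $|s|>s_0$ on $\Lambda\cap V$. Put $\varepsilon=s_0/20$. On $\Lambda\cap V$ the locally defined function
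$$\Phi=(\operatorname{sign}s)\,\theta+\varepsilon f$$
has derivative $c\,(|\varphi|+\varepsilon|\nabla f|^2)>0$ along $X_2$.

\emph{Step 5. Describe the closed orbits of nearby fields.} Let $K$ be a closed orbit in $N$ of a field sufficiently $C^0$-close to $X_2$. It cannot cross $\partial N'$. If $K\subset S^1\times\Delta_j$, then by Lemma \ref{l:semi} it lies near the core. There $\theta$ is strictly monotone along $K$, so $K$ follows $\gamma^k$ with $k\neq0$.

Otherwise $K$ lies near $\Lambda$, and $\Phi$ increases strictly along $K\cap V$. If $K\subset V$, it again follows some $\gamma^k$ with $k\ne0$. If not, each arc of $K\cap V$ starts near $u\times\{-1\}$ and ends near $v\times\{1\}$. Lift $\theta$ along the arc so that it starts near $0$. It ends near $k-s/4$, where $k\in\Z$ and $s$ is the value at the exit point. If $k=0$, the total change of $\Phi$ is close to
$$-|s|/4+2\varepsilon<-s_0/10,$$
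which is impossible. So $k\ne0$. The arc, joined to $x$ by short paths, represents $\gamma^k$. Since $\Phi$ increases, $\theta$ backtracks by a bounded amount. So a lift of the arc stays within a bounded distance of the lift of $\gamma^k$.

The rest of $K$ lies in a small neighborhood of $\Theta$ outside $V$. Small disks of $\Sigma$ around the points $y$ cut this neighborhood into two parts $\mathcal N^\pm\supset\Theta^\pm$. Each is a small neighborhood of a contractible set, so it has bounded lifts to $\wt N$. The orbit $K$ leaves $V$ only into $\mathcal N^+$, crosses the disks only from $\mathcal N^+$ to $\mathcal N^-$, and enters $V$ only from $\mathcal N^-$.

An arc of $K$ from $V$ to $V$ through the disk at $y$, joined to $x$ as before, is homotopic to the following loop: from $x$ along the $h$-axis to $\omega^+$, along the orbit of $y$ to $\omega^-$, and along the axis to $x$. Pushing this loop across the unstable and stable disks of $X_0$ shows that it represents $c_y$.

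We conclude that there is a constant $D$ such that $K$ either $D$-follows an admissible loop, or lies in $\mathcal N^+$ or in $\mathcal N^-$. Fix small closed balls $O^\pm$ around $\omega^\pm$ in the chart of Step 1. The only complete orbit of $X_2$ in the closure of $\mathcal N^\pm$ is $\omega^\pm$. So in the last case we may assume, by Lemma \ref{l:semi}, that $K\subset O^\pm$.

\emph{Step 6. Remove the zeros.} On the $h$-axis in $O^\pm$ we have $X_2=\frac12|1-h^2|\,\partial_h$. Add to $X_2$ a nonnegative multiple of $\partial_h$, supported in $O^+\cup O^-$ and nonzero at $\omega^\pm$. Take it so small that the new field $X_3$ is interior to the neighborhood of $X_2$ used in Step 5. Then $X_3$ is nonsingular, and $\dot h>0$ on the axis in $O^\pm$.

For small $\varepsilon'>0$, the function $\xi^2-\eta^2+\varepsilon'h$ has derivative $2r^2+\varepsilon'\dot h>0$ along $X_3$ on $O^\pm$. So no field sufficiently close to $X_3$ has a closed orbit in $O^\pm$. Any close smooth approximation $Y$ of $X_3$ has the required properties.
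\end{proof}

\section{Main results: NS flows on $S^3$ without unknotted closed orbits}\label{s6}

The homotopy classes of nonsingular vector fields on $S^3$ form an affine space over $\Z$, the difference of two classes being a Hopf invariant. F. W. Wilson \cite{Wi2} realized all the classes by Morse--Smale fields. We need a version in which the new closed orbits wind around a given solid torus.

\begin{lemma}\label{l:hopf}
Let $Y$ be a nonsingular field on $S^3$ that equals $\partial_\theta-r\,\partial_r$ on a solid torus $S^1\times D^2$. Let $W$ be the shell between two concentric tori in it, and let $m$ be an odd integer. Then $Y$ can be modified inside $W$ to a nonsingular field whose homotopy class differs from that of $Y$ by $m$, and whose complete orbits in $W$ are four closed orbits of winding number $\pm1$.
\end{lemma}

\begin{proof}
On a concentric torus, let $\gamma_k$ be a linear curve of winding number one and surface framing $k$. The orbit segments of $W$ through an annular neighborhood of $\gamma_k$ form a flow box. Insert in it a plug of the form \eqref{e:plug}, where $\varphi$ is now only required to vanish near the boundary and to be nonzero at the critical points of $f$. The complete orbits in $W$ are then four curves parallel to $\gamma_k$.

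Choose a frame $(Y,e_2,e_3)$ of $TS^3$, with $e_2$ and $e_3$ tangent to the concentric tori in $W$. Let $\rho_k$ be the number of turns of $e_2$ relative to the tangent of $\gamma_k$. Along a meridian this number is $\pm1$, because $Y$ is transverse to a meridian disk. So $\rho_k=\rho_0\pm k$.

The number $\rho_0$ is odd. To see this, let $S$ be a Seifert surface bounded by $\gamma_0$. The frame along $\gamma_0$ given by the tangent, the inward direction of $S$ and the normal of $S$ does not extend over $S$, since $\chi(S)$ is odd. The frame $(Y,e_2,e_3)$ does extend.

In the frame $(Y,e_2,e_3)$, the new field defines a map $S^3\to S^2$ that is constant outside the box. We compute its Hopf invariant. In the coordinate frame of the box, the field is given by a map from the square, modulo its boundary, to $S^2$. Up to sign, its degree is the sum of the indices of the critical points of $f$ at which $\varphi>0$. So we can make the degree $1$ or $-1$, as we wish.

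After a homotopy, the direction $-Y$ is then a regular value whose preimage is one copy of $\gamma_k$. The preimage of a nearby value makes $\pm\rho_k$ turns relative to the surface framing, with sign given by the degree. So both $k+\rho_k$ and $k-\rho_k$ occur as Hopf invariants. One of these two families is $2k\pm\rho_0$, $k\in\Z$, which runs through all odd integers.
\end{proof}

\begin{theorem}\label{t:open}
Let $b$ be a positive integer. Every homotopy class of smooth nonsingular vector fields on $S^3$ contains a nonempty $C^0$-open set $\mathcal U$ such that every closed orbit of every field in $\mathcal U$ has bridge number at least $b$.
\end{theorem}

\begin{proof}
Construct $N$ with $q=\max\{b,3\}$. Take $Y$ and $D$ from Proposition \ref{p:field}, and then $C$ from Proposition \ref{p:flat}. None of these depends on a filling of $N$. Now choose $n\ge q\,(12C+48)$ and regard $N$ as a subset of $M_n\cong S^3$.

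Extend $Y$ over the two filling solid tori, transversely to their concentric tori, so that it equals $\partial_\theta+r\partial_r$ near $L_1$ and $\partial_\theta-r\partial_r$ near $L_2$. By applying Lemma \ref{l:hopf} in one or two disjoint shells near $L_2$, we move $Y$ into the given homotopy class.

Let $K$ be a closed orbit of a field sufficiently $C^0$-close to $Y$. It crosses neither $\partial N$ nor the boundaries of the shells. If $K\subset N$, then $K$ is $C$-flat after a small isotopy, and $b(K)\ge q$ by Proposition \ref{p:bridge}. Otherwise, by Lemma \ref{l:semi}, $K$ lies near $L_1$, $L_2$, or one of the closed orbits added by Lemma \ref{l:hopf}, and runs monotonically along it. Then $K$ has nonzero winding number in a tubular neighborhood of $L_1$ or $L_2$. By Theorem \ref{t:schubert}, $b(K)\ge q$ in this case too.
\end{proof}

\begin{theorem}\label{t:smale}
For every $b$, every homotopy class of nonsingular vector fields on $S^3$ contains an NS flow all of whose closed orbits have bridge number at least $b$. The same bound holds for all $C^0$-nearby fields. The NS flow can be chosen to be generated by a polynomial vector field.
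\end{theorem}

\begin{proof}
By Theorem \ref{t:dense}, the open set $\mathcal U$ of Theorem \ref{t:open} contains the generator of a Smale flow, which is nonsingular. NS flows form a $C^1$-open set. Polynomial fields tangent to $S^3\subset\R^4$ are $C^1$-dense, as one sees by approximating the coefficients in the quaternionic frame.
\end{proof}

\begin{corollary}
For every finite set of knot types there is an NS flow on $S^3$ in which none of them occurs. In particular there are NS flows on $S^3$ without unknotted closed orbits. For no $r\ge1$ is the existence of an unknotted closed orbit a $C^r$-generic property of nonsingular vector fields on $S^3$.
\end{corollary}

\section{Two questions}\label{s7}

We obtained the NS flows by approximation, so we have not determined their Lyapunov graphs. By Wada's theorem, a Lyapunov graph all of whose vertices are closed orbits forces an unknot. By Theorem \ref{t:smale}, some other Lyapunov graphs do not. Which of the graphs in J. Franks' classification \cite{F2} force an unknot? We do not know the answer even for the graphs with one attractor, one repeller and one chaotic saddle set.

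Section \ref{s5} applies to any diagram with two transverse curves $\alpha,\beta$ and a curve $\gamma$ that crosses them only at one common point. Section \ref{s3}, however, depends on our particular diagram. Does every closed orientable $3$-manifold carry an NS flow none of whose closed orbits bounds an embedded disk?

\begin{thebibliography}{HWZ}

\bibitem[BGL]{BGL} K. L. Baker, C. McA. Gordon and J. Luecke, \emph{Bridge number and integral Dehn surgery}, Algebr. Geom. Topol. 16 (2016), 1--40; arXiv:1303.7018.

\bibitem[Be]{Be} J. Berge, \emph{Some knots with surgeries yielding lens spaces}, arXiv:1802.09722.

\bibitem[BW]{BW} J. Birman and R. F. Williams, \emph{Knotted periodic orbits in dynamical systems II: Knot holders for fibered knots}, Contemp. Math. 20 (1983), 1--60.

\bibitem[BR]{BR} E. Buckminster and A. Rosevear, \emph{Foliations forcing closed orbits}, arXiv:2610.10558.

\bibitem[EG]{EG} J. Etnyre and R. Ghrist, \emph{Stratified integrals and unknots in inviscid flows}, Contemp. Math. 246 (1999), 99--111.

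\bibitem[F1]{F1} J. Franks, \emph{Knots, links and symbolic dynamics}, Ann. of Math. 113 (1981), 529--552.

\bibitem[F2]{F2} J. Franks, \emph{Nonsingular Smale flows on $S^3$}, Topology 24 (1985), 265--282.

\bibitem[FW]{FW} J. Franks and R. F. Williams, \emph{Entropy and knots}, Trans. Amer. Math. Soc. 291 (1985), 241--253.

\bibitem[Gh]{Gh} R. Ghrist, \emph{Branched two-manifolds supporting all links}, Topology 36 (1997), 423--448.

\bibitem[HWZ]{HWZ} H. Hofer, K. Wysocki and E. Zehnder, \emph{Unknotted periodic orbits for Reeb flows on the three-sphere}, Topol. Methods Nonlinear Anal. 7 (1996), 219--244.

\bibitem[Ja]{Ja} W. Jaco, \emph{Lectures on three-manifold topology}, CBMS Regional Conf. Ser. in Math. 43, Amer. Math. Soc., 1980.

\bibitem[Ku]{Ku} K. Kuperberg, \emph{A smooth counterexample to the Seifert conjecture}, Ann. of Math. 140 (1994), 723--732.

\bibitem[Mi]{Mi} J. Milnor, \emph{Lectures on the $h$-cobordism theorem}, Princeton Univ. Press, 1965.

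\bibitem[Mo]{Mo} J. Morgan, \emph{Nonsingular Morse--Smale flows on $3$-dimensional manifolds}, Topology 18 (1979), 41--53.

\bibitem[Ol]{Ol} M. M. C. de Oliveira, \emph{$C^0$-density of structurally stable vector fields}, Bull. Amer. Math. Soc. 82 (1976), 786.

\bibitem[Os]{Os} J. Osoinach, \emph{Manifolds obtained by surgery on an infinite number of knots in $S^3$}, Topology 45 (2006), 725--733.

\bibitem[Sc]{Sc} H. Schubert, \emph{\"Uber eine numerische Knoteninvariante}, Math. Z. 61 (1954), 245--288.

\bibitem[Su]{Su} M. Sullivan, \emph{Visually building Smale flows in $S^3$}, Topology Appl. 106 (2000), 1--19.

\bibitem[Wa]{Wa} M. Wada, \emph{Closed orbits of nonsingular Morse--Smale flows on $S^3$}, J. Math. Soc. Japan 41 (1989), 405--413.

\bibitem[Wi1]{Wi1} F. W. Wilson, \emph{On the minimal sets of non-singular vector fields}, Ann. of Math. 84 (1966), 529--536.

\bibitem[Wi2]{Wi2} F. W. Wilson, \emph{Some examples of nonsingular Morse--Smale vector fields on $S^3$}, Ann. Inst. Fourier 27 (1977), 145--159.

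\bibitem[Yu]{Yu} B. Yu, \emph{Lyapunov graphs of nonsingular Smale flows on $S^1\times S^2$}, Trans. Amer. Math. Soc. 365 (2013), 767--783.

\end{thebibliography}

\end{document}
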